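\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{pxfonts}
\usepackage{enumerate}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\title{\large \bf INTERLACING DIFFUSIONS VIA RESAMPLING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Assiotis, O'Connell and Warren that diffusions reflected off a non-intersecting system of their Siegmund duals, when suitably started, evolve as an $h$-transform of a Karlin-McGregor semigroup. We replace reflection by resampling at discrete times. For the resampled process the required identity holds as an elementary inequality, which passes to the limit and then becomes an equality by comparison of total masses. No transition density, generator or Markov property of the two-level process is used, and two hypotheses of the original theorem are removed.
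\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper concerns two families of one dimensional diffusions whose paths interlace. Let $L$ generate a diffusion in an interval, with transition density $p_t$, and let $\hat L$ generate its Siegmund dual, with transition density $\hat p_t$. The Karlin-McGregor semigroups $P_t^n$ and $\hat P_t^n$ act on ordered $n$-tuples and have densities
\begin{align*}
\det\big(p_t(x_i,x_j')\big)_{i,j=1}^n \quad\text{and}\quad \det\big(\hat p_t(y_i,y_j')\big)_{i,j=1}^n .
\end{align*}
We write $y\prec x$ when $x_1\le y_1\le x_2\le\cdots\le y_n\le x_{n+1}$. Let $Y$ evolve according to a Doob transform of $\hat P^n_t$, and let $X$ consist of $n+1$ $L$-diffusions \textit{reflected} off $Y$, so that $Y\prec X$ at all times. The main result of Assiotis, O'Connell and Warren \cite[Theorem 2.19]{AOW}, which extends Warren's theorem for Brownian motions \cite{Warren}, is that for a particular initial law the process $X$ by itself evolves according to a Doob transform of $P_t^{n+1}$.

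The proof in \cite{AOW} goes through the transition density of the pair $(X,Y)$, a block determinant of size $2n+1$ obtained from a coalescing flow. One verifies its backward equation, its boundary conditions and its initial condition, and extends it smoothly across reflecting endpoints. One then integrates it to obtain an intertwining and applies the criterion of Rogers and Pitman \cite{RogersPitman}.

We prove the theorem, which is Theorem \ref{Main} below, without finding this density. There are three steps.
\begin{itemize}
\item Let each $X$ particle move freely for a short time, and \textit{resample} the step if it is long or ends on the wrong side of a $Y$ particle. Particles making short steps from well separated positions cannot meet. This bounds the law of the resampled process from below, in one line of computation.
\item The resampled process converges to $X$. This is the Yamada-Watanabe uniqueness argument \cite{YamadaWatanabe}, applied to one particle at a time, with the observation that a resampling never increases their test function.
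\item In the limit we have an inequality between two probability measures, which must be an equality.
\end{itemize}
Besides standard stochastic calculus we use only the Karlin-McGregor formula and the classical Green function of a one dimensional diffusion. No result of \cite{AOW} is assumed. We do not need the non-degeneracy condition (\textbf{BC+}) imposed there at regular endpoints, nor the Yamada-Watanabe condition on $\hat L$. On the other hand, we do not recover the block determinant formula, which is a separate result of \cite{AOW}.

We now describe the closest earlier work. Updating $Y$ first and then conditioning the step of $X$ to interlace with it is the coupling of Diaconis and Fill \cite{DiaconisFill}, brought to interlacing arrays by Borodin and Ferrari \cite{BorodinFerrari}. Our scheme is a truncation of it in which the particles are updated independently. Budway, Pal and Shkolnikov \cite{BPS} view intertwined diffusions as continuous time limits of this coupling. They work with generators, under regularity assumptions on the joint process, and obtain new proofs in the Brownian case; Sun \cite{Sun} extended their method to the Laguerre and Jacobi cases. The Brownian case can also be reached from lattice models, see T\'oth and Vet\H{o} \cite{TothVeto} for the gap when $n=1$ and Gorin and Shkolnikov \cite{GorinShkolnikov} in general. Machida \cite{Machida} uses Euler schemes to build related couplings of drifting Brownian motions. Finally, the principle that conditioning over short times produces reflection is the \textit{myopic conditioning} of Burdzy and Chen \cite{BurdzyChen}, proved there for Brownian motion in a fixed domain. What we add is the truncation, the resulting inequality and the pathwise comparison with $X$, which together treat a general $L$ with no analysis of the joint process.

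The paper is arranged as follows:
\begin{enumerate}[(i)]
\item Section 2 contains the setting, the resampling scheme and the proof of the main theorem.
\item Section 3 treats the two other interlacing patterns of \cite{AOW} and an example excluded by (\textbf{BC+}).
\item Section 4 proves the convergence of the scheme.
\item The Appendix proves the one dimensional duality relation.
\end{enumerate}

\section{Two-level construction}

\subsection{Conjugate diffusions and assumptions}

Let $I$ be an interval with endpoints $l<r$ and interior $I^\circ$, and let $L=a(x)\frac{d^2}{dx^2}+b(x)\frac{d}{dx}$. We keep the names used in \cite{AOW} for the assumptions.

\begin{defn}[Assumption (\textbf{R})]
On $I^\circ$ the function $a$ is $C^1$ and strictly positive, and $b$ is continuous.
\end{defn}

Put $s'=\exp(-\int b/a)$ and $m=1/(as')$. Then $L=\mathcal D_m\mathcal D_s$, where $\mathcal D_m=\frac1m\frac{d}{dx}$ and $\mathcal D_s=\frac1{s'}\frac{d}{dx}$. The conjugate, or Siegmund dual, generator is
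\begin{align*}
\hat L=\mathcal D_s\mathcal D_m=a(x)\frac{d^2}{dx^2}+(a'(x)-b(x))\frac{d}{dx},
\end{align*}
with speed density $\hat m=s'$ and scale density $\hat s'=m$. By Feller's tests, passing from $L$ to $\hat L$ preserves natural and regular endpoints and exchanges entrance with exit. A regular endpoint is either instantaneously reflecting or absorbing, and by definition these two behaviours are exchanged as well. The densities $p_t$ and $\hat p_t$ are taken with respect to Lebesgue measure on $I^\circ$, the processes being killed at exit and absorbing endpoints. We recall the symmetry
\begin{align}\label{symmetry}
\hat m(y)\hat p_t(y,z)=\hat m(z)\hat p_t(z,y).
\end{align}

\begin{defn}[Assumption (\textbf{BC})]
Each endpoint is natural, entrance or reflecting for $L$. In particular $p_t(x,\cdot)$ has total mass one.
\end{defn}

\begin{defn}[Assumption (\textbf{YW})]
The coefficients extend continuously to the finite endpoints and satisfy
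\begin{align*}
|\sqrt{a(x)}-\sqrt{a(y)}|^2\le\rho(|x-y|),\qquad |b(x)-b(y)|\le C|x-y|,
\end{align*}
for a constant $C\ge1$ and a non-decreasing $\rho:(0,\infty)\to(0,\infty)$ with $\int_{0^+}du/\rho(u)=\infty$.
\end{defn}

As in \cite{AOW}, the $L$-diffusion is taken to be the pathwise unique strong solution of
\begin{align}\label{freeSDE}
d\xi=\sqrt{2a(\xi)}\,d\beta+b(\xi)\,dt+dK^l-dK^r,
\end{align}
where $K^l$ and $K^r$ are continuous, non-decreasing, and grow only when $\xi=l$ and $\xi=r$ respectively.

The following form of Siegmund duality \cite{Siegmund}, \cite{CoxRosler} is proved in the Appendix.

\begin{lem}\label{Duality}
Assume (\textbf{R}) and (\textbf{BC}), and put $F_t(x,y)=\int_l^yp_t(x,z)dz$. For $t>0$ and $x,x',y\in I^\circ$ with $x<x'$,
\begin{align*}
\int_x^{x'}\hat p_t(y,z)dz=F_t(x,y)-F_t(x',y).
\end{align*}
\end{lem}

\subsection{Karlin-McGregor semigroups and the reflected system}

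Let $W^n=\{x:l<x_1<\cdots<x_n<r\}$. Under $\mathbb P_x$, with $x\in W^{n+1}$, let $\xi=(\xi_1,\dots,\xi_{n+1})$ consist of independent $L$-diffusions started from $x$, and let $\zeta$ be the first time two of them meet. The Karlin-McGregor formula \cite{KarlinMcGregor} states that
\begin{align}\label{KM}
\mathbb P_x\big(\xi(t)\in dx',\,t<\zeta\big)=P_t^{n+1}(x,dx').
\end{align}
For $y\in W^n$ put $y_0=l$, $y_{n+1}=r$ and $B(y)=\{x:y\prec x\}=\prod_{i=1}^{n+1}[y_{i-1},y_i]$. Define
\begin{align*}
\hat m(dy)=\prod_{j=1}^n\hat m(y_j)dy_j,\qquad \Lambda(x,dy)=\mathbf 1(y\prec x)\,\hat m(dy).
\end{align*}
The next relation is obtained in \cite{AOW} from the block determinant. It also follows from row and column operations.

\begin{prop}\label{Intertwining}
Assume (\textbf{R}) and (\textbf{BC}). For $t>0$, $x\in W^{n+1}$ and $y\in W^n$,
\begin{align}\label{setduality}
\hat P_t^n\big(y,\{z:z\prec x\}\big)=P_t^{n+1}\big(x,B(y)\big).
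\end{align}
Consequently,
\begin{align}\label{intertwining}
\Lambda\hat P_t^n(x,dy)=P_t^{n+1}\big(x,B(y)\big)\,\hat m(dy)=P_t^{n+1}\Lambda(x,dy).
\end{align}
\end{prop}

\begin{proof}
Both sets in (\ref{setduality}) are products of intervals, so we may integrate inside the determinants. Put $F_{ij}=F_t(x_i,y_j)$, so that $F_{i,0}=0$ and $F_{i,n+1}=1$. By Lemma \ref{Duality}, the two sides of (\ref{setduality}) are
\begin{align*}
\det(F_{ij}-F_{i+1,j})_{i,j=1}^n\quad\text{and}\quad\det(F_{ij}-F_{i,j-1})_{i,j=1}^{n+1}.
\end{align*}
Both equal $\det(F_{ij})_{i,j=1}^{n+1}$: take differences of consecutive rows and expand along the last column for the first, and take differences of consecutive columns for the second. The first equality in (\ref{intertwining}) is (\ref{setduality}) combined with (\ref{symmetry}), and the second is Fubini's theorem.
\end{proof}

Now let $\hat h>0$ be a function on $W^n$ with $\hat P_t^n\hat h=e^{\lambda t}\hat h$ for all $t>0$, and put $h=\Lambda\hat h$. By (\ref{intertwining}),
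\begin{align}\label{eigen}
P_t^{n+1}h=e^{\lambda t}h .
\end{align}
We thus have Markov kernels, the last two being defined where $h$ is finite,
\begin{gather*}
\hat P_t^{n,\hat h}(y,dy')=e^{-\lambda t}\frac{\hat h(y')}{\hat h(y)}\hat P_t^n(y,dy'),\\
P_t^{n+1,h}(x,dx')=e^{-\lambda t}\frac{h(x')}{h(x)}P_t^{n+1}(x,dx'),\qquad
\Lambda^{\hat h}(x,dy)=\frac{\hat h(y)}{h(x)}\Lambda(x,dy).
\end{gather*}

\begin{defn}[Two-level process]\label{TwoLevel}
Fix $x\in W^{n+1}$ with $h(x)<\infty$. On a filtered probability space, let $(\beta_1,\dots,\beta_{n+1})$ be a standard Brownian motion. Let $Y$ be a continuous adapted process, independent of the $\beta_i$, which is Markov with semigroup $\hat P_t^{n,\hat h}$ and initial law $\Lambda^{\hat h}(x,\cdot)$. Put $Y_0\equiv l$ and $Y_{n+1}\equiv r$. A continuous adapted process $X$ is a system of $L$-diffusions reflected off $Y$, started from $x$, if $X(0)=x$, $Y_{i-1}\le X_i\le Y_i$ and
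\begin{align}\label{reflectedSDE}
dX_i=\sqrt{2a(X_i)}\,d\beta_i+b(X_i)\,dt+dK_i^--dK_i^+,\qquad 1\le i\le n+1,
\end{align}
where $K_i^-$ and $K_i^+$ are continuous, non-decreasing, and grow only when $X_i=Y_{i-1}$ and $X_i=Y_i$ respectively.
\end{defn}

For the rest of this section we assume (\textbf{R}), (\textbf{BC}) and (\textbf{YW}) and fix such a pair $(X,Y)$.

\subsection{The resampling scheme}

Fix $T>0$, an integer $N\ge1$ and $\epsilon\in(0,1]$. Put $\delta=T/N$ and $t_k=k\delta$. We call a piece of path \textit{short} if it stays within distance $\epsilon$ of its starting point. For a single $L$-diffusion started from $z$, let
\begin{align*}
\kappa(z,E)=\mathbb P_z\big(\xi\text{ is short on }[0,\delta],\ \xi(\delta)\in E\big).
\end{align*}
We define a right-continuous process $V$ on $[0,T]$, with $V(0)=x$, by the following rule for each coordinate.
\begin{enumerate}[(a)]
\item On $[t_k,t_{k+1})$, $V_i$ solves (\ref{freeSDE}) driven by $\beta_i$ and started from $z=V_i(t_k)$.
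\item Let $B_i=[Y_{i-1}(t_{k+1}),Y_i(t_{k+1})]$. If the piece of path in (a) is short and ends in $B_i$, then $V_i$ does not jump at $t_{k+1}$. Otherwise it jumps to a fresh sample from $\kappa(z,\cdot\cap B_i)/\kappa(z,B_i)$ or, if $\kappa(z,B_i)=0$, to the point of $B_i$ nearest to $V_i(t_{k+1}-)$.
\end{enumerate}
The samples are made from independent uniform variables, which we add to the initial $\sigma$-field, so that $V$ is adapted.

This is rejection sampling. Given $Y$ and the past of $V$, the coordinates of $V(t_{k+1})$ are independent, and the $i^{th}$ has law $\kappa(z,\cdot\cap B_i)/\kappa(z,B_i)$ whenever $\kappa(z,B_i)>0$. Denote the conditional law of $V(t_{k+1})$ by $R(v,y;dv')$, where $v=V(t_k)$ and $y=Y(t_{k+1})$. Note that it does not involve $Y(t_k)$.

Let $S(v,dv')=\prod_i\kappa(v_i,dv_i')$ if $v\in W^{n+1}$ has all its gaps $v_{i+1}-v_i$ larger than $2\epsilon$, and let $S(v,\cdot)=0$ otherwise. Then
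\begin{align}\label{twofacts}
S\big(v,B(y)\big)R(v,y;dv')=\mathbf 1(y\prec v')S(v,dv'),\qquad S\le P_\delta^{n+1}.
\end{align}
The identity restates the description of $R$, both sides vanishing if $S(v,B(y))=0$. The inequality follows from (\ref{KM}), because short paths started more than $2\epsilon$ apart do not meet.

For a path $\omega$ on $[0,T]$, let $\bar\omega$ be the piecewise linear path through the points $\omega(t_k)$. Let $A_{N,\epsilon}$ be the event that, for every $k<N$, the gaps of $\xi(t_k)$ exceed $2\epsilon$ and each $\xi_i$ is short on $[t_k,t_{k+1}]$.

\begin{prop}\label{LowerBound}
For Borel functions $\Phi\ge0$ on $C([0,T],\mathbb R^{n+1})$ and $g\ge0$ on $W^n$,
\begin{align*}
\mathbb E\big[\Phi(\bar V)g(Y(T))\big]\ge\frac{e^{-\lambda T}}{h(x)}\,\mathbb E_x\big[\Phi(\bar\xi)\,\Lambda(\hat hg)(\xi(T));\,A_{N,\epsilon}\big].
\end{align*}
\end{prop}

\begin{proof}
By (\ref{intertwining}) and (\ref{twofacts}), as measures in $(v',y)$,
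\begin{align}\label{onestep}
\Lambda\hat P_\delta^n(v,dy)\,R(v,y;dv')\ge\hat m(dy)\,S\big(v,B(y)\big)R(v,y;dv')=S(v,dv')\,\Lambda(v',dy).
\end{align}
The factors of $\hat h$ in the law of $Y$ telescope. Hence, with $v^0=x$, the joint law of the variables $v^k=V(t_k)$ and $y^k=Y(t_k)$ is
\begin{align*}
\frac{e^{-\lambda T}}{h(x)}\,\hat h(y^N)\,\Lambda(v^0,dy^0)\prod_{k=1}^N\hat P_\delta^n(y^{k-1},dy^k)\,R(v^{k-1},y^k;dv^k).
\end{align*}
Integrate out $y^0,y^1,\dots,y^{N-1}$ in this order, using (\ref{onestep}) each time. What remains is at least
\begin{align*}
\frac{e^{-\lambda T}}{h(x)}\,S(v^0,dv^1)\cdots S(v^{N-1},dv^N)\,\Lambda(v^N,dy^N)\,\hat h(y^N).
\end{align*}
The product of the kernels $S$ is the law of $(\xi(t_1),\dots,\xi(t_N))$ restricted to $A_{N,\epsilon}$.
\end{proof}

The other ingredient is proved in Section \ref{SectionConvergence}.

\begin{prop}\label{Convergence}
For every $\theta>0$,
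\begin{align*}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\mathbb P\Big(\sup_{t\le T}|V(t)-X(t)|>\theta\Big)=0 .
\end{align*}
\end{prop}

\subsection{The main theorem}

\begin{thm}\label{Main}
Assume (\textbf{R}), (\textbf{BC}) and (\textbf{YW}) for the $L$-diffusion. Let $\hat h$ be a strictly positive eigenfunction of $\hat P_t^n$, let $h=\Lambda\hat h$, and let $(X,Y)$ be as in Definition \ref{TwoLevel}. Then $X$ is a diffusion with semigroup $P_t^{n+1,h}$ started from $x$. Moreover, for each $T>0$ the conditional law of $Y(T)$ given $(X(t);t\le T)$ is $\Lambda^{\hat h}(X(T),\cdot)$.
\end{thm}

\begin{proof}
Let $\Phi$ be Lipschitz for the uniform norm and $g$ be Borel, both with values in $[0,1]$. In Proposition \ref{LowerBound} let $N\to\infty$ and then $\epsilon\to0$. The left side converges by Proposition \ref{Convergence} and the continuity of $X$. On the right side $\bar\xi\to\xi$ uniformly, and a continuous path whose gaps exceed $2\epsilon$ throughout $[0,T]$ lies in $A_{N,\epsilon}$ for all large $N$. So Fatou's lemma and monotone convergence give
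\begin{align}\label{limit}
\mathbb E\big[\Phi(X)g(Y(T))\big]\ge\frac{e^{-\lambda T}}{h(x)}\,\mathbb E_x\big[\Phi(\xi)\,\Lambda(\hat hg)(\xi(T));\,T<\zeta\big].
\end{align}
Add the inequalities (\ref{limit}) for the pairs $(\Phi,g)$, $(1-\Phi,g)$ and $(1,1-g)$. The left sides sum to $1$, and so do the right sides, by (\ref{KM}) and (\ref{eigen}). Hence (\ref{limit}) is an equality. For $g=1$ it says that $X$ has on $[0,T]$ the law of the $h$-transform of $\xi$ killed at $\zeta$. For general $g$ it gives the conditional law, since $\Lambda(\hat hg)=h\,\Lambda^{\hat h}g$.
\end{proof}

\section{Extensions and an example}

\subsection{The other interlacing patterns}

Two further patterns are considered in \cite{AOW}. In both there are $n$ particles $X_i$, and the following boundary conditions for $L$ replace (\textbf{BC}).
\begin{itemize}
\item $W^{n,n}$: here $y\prec x$ means $y_1\le x_1\le\cdots\le y_n\le x_n$. The endpoint $l$ is natural, exit or absorbing, and $r$ is natural, entrance or reflecting.
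\item $W^{n+1,n}$: here $y\prec x$ means $y_1\le x_1\le\cdots\le x_n\le y_{n+1}$. Both endpoints are natural, exit or absorbing.
\end{itemize}
Now $X_i$ is reflected between $Y_i$ and $Y_{i+1}$, with $Y_{n+1}\equiv r$ in the first case. We define $\Lambda$, $B(y)$, $h$ and $V$ accordingly. The $L$-diffusion solves (\ref{freeSDE}) until it reaches an exit or absorbing endpoint, where it stops, and $\zeta$ is the first time of a collision or an absorption.

\begin{thm}\label{Other}
Under (\textbf{R}) and (\textbf{YW}), the conclusions of Theorem \ref{Main} hold for these two patterns, with $P_t^{n,h}$ in place of $P_t^{n+1,h}$.
\end{thm}

\begin{proof}
We first check (\ref{setduality}). For $W^{n+1,n}$ it is Proposition \ref{Intertwining} with $L$ and $\hat L$ exchanged. For $W^{n,n}$ we show in the Appendix that
\begin{align}\label{mixedduality}
\int_y^rp_t(x,z)dz=\int_l^x\hat p_t(y,z)dz,\qquad x,y\in I^\circ.
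\end{align}
Call this $G_t(x,y)$. Taking differences of rows, respectively columns, shows that both sides of (\ref{setduality}) equal $\det(G_t(x_i,y_j))_{i,j=1}^n$. A step of $V_i$ ending in absorption is always resampled. So Proposition \ref{LowerBound} holds with the same proof, once $A_{N,\epsilon}$ also forbids absorption.

Let $\tau_c$ be the first time that a coordinate of $X$ comes within distance $c>0$ of an exit or absorbing endpoint. Proposition \ref{LocalConvergence} below gives the convergence of $V$ to $X$ on $[0,T\wedge\tau_c]$. Suppose that the Lipschitz function $\Phi$ vanishes on paths coming within $2c$ of such an endpoint. On $\{\tau_c>T\}$ we have $\Phi(\bar V)\to\Phi(X)$ in probability as before. On $\{\tau_c\le T\}$ we have $\Phi(X)=0$. There $\Phi(\bar V)=0$ too, outside an event of vanishing probability, because $V$ is close to $X(\tau_c)$ at the last $t_k\le\tau_c$. Thus (\ref{limit}) holds for such $\Phi$.

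For general $\Phi$, multiply by Lipschitz cut-offs of this kind increasing to the indicator of the paths that avoid those endpoints. Monotone convergence gives (\ref{limit}) again, and total masses give equality as before.
\end{proof}

\subsection{Squared Bessel processes of small dimension}

Let $0<d<2$, and let $L=2x\frac{d^2}{dx^2}+(2-d)\frac{d}{dx}$ generate the $BESQ(2-d)$ process absorbed at $0$. Its dual is the $BESQ(d)$ process reflected at $0$. The origin is regular and $a(0)=0$, so condition (\textbf{BC+}) of \cite{AOW} fails, but (\textbf{YW}) holds.

Take the pattern $W^{1,1}$ and $\hat h=1$. Then $\hat m(y)=y^{d/2-1}$ and $h(x)=\frac2dx^{d/2}$, and the $h$-transform of $L$ is $2x\frac{d^2}{dx^2}+(d+2)\frac{d}{dx}$. Theorem \ref{Other} gives the following statement, which is proved for $d\ge2$ in \cite[Section 3.7]{AOW} and anticipated there for all $d>0$.

\begin{prop}
Let $0<d<2$ and $x>0$. Let $Y$ be a $BESQ(d)$ process with initial density $\frac d2x^{-d/2}y^{d/2-1}$ on $(0,x)$. If $X$ is a $BESQ(2-d)$ process started from $x$ and reflected upwards off $Y$, then $X$ is a $BESQ(d+2)$ process.
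\end{prop}

\section{Convergence to the SDEs with reflection}\label{SectionConvergence}

We treat the three patterns together. Under (\textbf{BC}) there are no exit or absorbing endpoints, so $\tau_c=\infty$ and Proposition \ref{LocalConvergence} is Proposition \ref{Convergence}. We first note that long steps are rare.

\begin{lem}\label{ShortSteps}
For each $M$ there is a constant $C_M$ such that, for $z\in I^\circ$ with $|z|\le M$, $\epsilon\in(0,1]$ and $\delta>0$,
\begin{align*}
\mathbb P_z\big(\xi\text{ is not short on }[0,\delta]\big)\le C_M\,\delta^2\epsilon^{-4}.
\end{align*}
\end{lem}

\begin{proof}
Stop $\xi$ when $|\xi-z|$ reaches $\epsilon$, and put $u_p(t)=\mathbb E_z(\xi(t)-z)^p$ for $p=2,4$. In It\^o's formula the terms in $K^l$ and $K^r$ are non-positive, since they push towards $z$. The coefficients are bounded on bounded sets and $|\xi-z|\le1$. So $u_2(t)\le C't$ and $u_4(t)\le C'\int_0^tu_2$, where $C'$ depends only on $M$, $a$ and $b$. Now apply Markov's inequality to the fourth moment.
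\end{proof}

\begin{prop}\label{LocalConvergence}
For all $c,\theta>0$,
\begin{align*}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\mathbb P\Big(\sup_{t\le T\wedge\tau_c}|V(t)-X(t)|>\theta\Big)=0 .
\end{align*}
\end{prop}

\begin{proof}
We may assume $\theta<c$. It is enough to treat one coordinate, so we drop the index $i$, write $Y^-\le Y^+$ for its two barriers and put $D=V-X$.

\textit{The test function.} Let $\eta>0$. Since $\int_{0^+}du/\rho(u)=\infty$, there is a continuous $\chi\ge0$ with integral $1$ and compact support in $(0,\eta)$, such that $\chi\rho\le\eta$. Define $\phi$ by $\phi(0)=\phi'(0)=0$ and $\phi''(u)=\chi(|u|)$. Then $\phi$ is even, convex and $C^2$, with $|\phi'|\le1$ and $|u|\le\phi(u)+\eta$. Take any $\epsilon$ so small that $\phi$ vanishes on $[-2\epsilon,2\epsilon]$. Then
\begin{align}\label{signs}
\phi'\le0\ \text{ on }(-\infty,2\epsilon],\qquad\phi'\ge0\ \text{ on }[-2\epsilon,\infty).
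\end{align}

\textit{Stopping.} Let $\sigma$ be the infimum of the times $t$ at which one of $V,Y^-,Y^+$ is more than $\epsilon$ away from its position at the last $t_k\le t$. Constant barriers are ignored here. Put
\begin{align*}
\tau=T\wedge\tau_c\wedge\sigma\wedge\inf\{t:|D(t)|\ge\theta\}.
\end{align*}
On $[0,\tau]$ the process $V$ is not absorbed, because $\theta<c$. Also $Y^--2\epsilon\le V\le Y^++2\epsilon$ on $[0,\tau]$, because $V$ lies between the barriers at each $t_k$. We claim that on $[0,\tau]$ no reflection term and no jump increases $\phi(D)$.

\textit{Reflection terms.} When $K^-$ grows we have $X=Y^-$ and so $D\ge-2\epsilon$. Its contribution $-\phi'(D)dK^-$ is therefore non-positive by (\ref{signs}). When the term $K^l$ in the equation for $V$ grows we have $V=l\le X$, so its contribution $\phi'(D)dK^l$ is non-positive too. The terms $K^+$ and $K^r$ are symmetric.

\textit{Jumps.} Suppose $V$ jumps at $t=t_{k+1}\le\tau$. The preceding piece of path is short, so it ended outside the barriers, say $V(t-)<Y^-(t)$. The new position is either $Y^-(t)$, or a point between the barriers within $\epsilon$ of $V(t_k)$ and hence within $2\epsilon$ of $V(t-)$. In both cases
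\begin{align*}
V(t-)<V(t)\le Y^-(t)+2\epsilon\le X(t)+2\epsilon .
\end{align*}
Thus $D(t-)<D(t)\le2\epsilon$, and $\phi(D(t))\le\phi(D(t-))$ by (\ref{signs}). The case $V(t-)>Y^+(t)$ is symmetric. This proves the claim.

\textit{Conclusion.} Since $V$ and $X$ are driven by the same Brownian motion, the remaining terms in It\^o's formula for $\phi(D)$ are a local martingale and a drift. By (\textbf{YW}) the drift is
\begin{align*}
\phi'(D)\big(b(V)-b(X)\big)+\phi''(D)\big(\sqrt{a(V)}-\sqrt{a(X)}\big)^2\le C|D|+\eta\le C\big(\phi(D)+2\eta\big).
\end{align*}
Hence $e^{-Ct}(\phi(D(t))+2\eta)$, stopped at $\tau$, is a non-negative supermartingale. It starts from $2\eta$ and dominates $e^{-CT}|D|$, so
\begin{align*}
\mathbb P\big(|D(\tau)|\ge\theta\big)\le2\eta e^{CT}/\theta .
\end{align*}
Suppose now that $|D|$ exceeds $\theta$ on $[0,T\wedge\tau_c]$ but $|D(\tau)|<\theta$. Then $\tau=\sigma<T$ and $|D|<\theta$ on $[0,\sigma]$. So, for any $M$, one of the following occurs:
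\begin{itemize}
\item $\sup_{t\le T}|X(t)|>M$;
\item a barrier is not short on some $[t_k,t_{k+1}]$;
\item for some $k<N$ we have $|V(t_k)|\le M+\theta$ and $V$ is not short on $[t_k,t_{k+1})$.
\end{itemize}
As $N\to\infty$ the second event has vanishing probability, by continuity of $Y$. So does the third, whose probability is at most $NC_{M+\theta}\delta^2\epsilon^{-4}$ by Lemma \ref{ShortSteps}. Letting $M\to\infty$ afterwards, we find that for all sufficiently small $\epsilon$,
\begin{align*}
\limsup_{N\to\infty}\mathbb P\Big(\sup_{t\le T\wedge\tau_c}|D(t)|>\theta\Big)\le2\eta e^{CT}/\theta .
\end{align*}
Since $\eta$ was arbitrary, the proof is complete.
\end{proof}

\section{Appendix}

We prove Lemma \ref{Duality} and (\ref{mixedduality}) by differentiating fundamental solutions, as Kuznetsov and Yuan do in \cite[Section 3]{KuznetsovYuan}. We use the following classical facts, see \cite[Chapter II, paragraphs 10 and 11]{BorodinSalminen} or \cite[Sections 4.6 and 4.11]{ItoMcKean}. For $\alpha>0$ the equation $Lu=\alpha u$ has a positive increasing solution $\psi$ such that
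\begin{align*}
\mathcal D_s\psi(l^+)&=0\quad\text{if $l$ is natural, entrance or reflecting},\\
\psi(l^+)&=0\quad\text{if $l$ is natural, exit or absorbing},
\end{align*}
and a positive decreasing solution $\varphi$ satisfying the same conditions at $r$. These properties determine $\psi$ and $\varphi$ up to constant factors. The Wronskian $w=\varphi\mathcal D_s\psi-\psi\mathcal D_s\varphi$ is constant, and
\begin{align}\label{Green}
\int_0^\infty e^{-\alpha t}p_t(x,y)dt=w^{-1}\psi(x\wedge y)\varphi(x\vee y)m(y).
\end{align}

\begin{proof}[Proof of Lemma \ref{Duality} and of (\ref{mixedduality})]
Normalize so that $w=1$, and put $\hat\psi=\mathcal D_s\psi$ and $\hat\varphi=-\mathcal D_s\varphi$. Then $\mathcal D_m\hat\psi=\alpha\psi$ and $\mathcal D_m\hat\varphi=-\alpha\varphi$. So $\hat\psi$ and $\hat\varphi$ are positive solutions of $\hat Lu=\alpha u$, increasing and decreasing respectively. They satisfy the dual boundary conditions and have Wronskian $\alpha$. Define the continuous function
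\begin{align*}
H(x,y)=\begin{cases}\varphi(x)\hat\psi(y),&y\le x,\\ 1-\psi(x)\hat\varphi(y),&y\ge x.\end{cases}
\end{align*}
Differentiating and using (\ref{Green}) for $L$ and for $\hat L$, we get for $x\ne y$,
\begin{align*}
\partial_yH(x,y)=\alpha\int_0^\infty e^{-\alpha t}p_t(x,y)dt,\qquad
-\partial_xH(x,y)=\alpha\int_0^\infty e^{-\alpha t}\hat p_t(y,x)dt .
\end{align*}

Under (\textbf{BC}) we have $H(x,l^+)=0$. Hence $\alpha^{-1}\big(H(x,y)-H(x',y)\big)$ is the Laplace transform in $t$ of both sides of the identity in Lemma \ref{Duality}. Under the boundary conditions for $W^{n,n}$ we have $H(x,r^-)=H(l^+,y)=1$. Hence $\alpha^{-1}\big(1-H(x,y)\big)$ is the Laplace transform of both sides of (\ref{mixedduality}). All these functions of $t$ are continuous on $(0,\infty)$, since the paths are continuous and the laws have no atoms in $I^\circ$. Uniqueness of Laplace transforms gives both identities.
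\end{proof}

\end{document}
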